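# Tight Approximation Thresholds for Covering Cycles and Cliques by Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-Transversal problem asks for a minimum-weight set of edges that meets every copy of $H$ in a given graph. Let $\mathrm{mc}(H)$ be the size of a maximum cut of $H$. We obtain an $\mathrm{mc}(H)$-approximation for every $H$ by rounding one linear program with sign-dependent thresholds. Assuming the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, we prove that this ratio is optimal whenever $H$ is strictly 2-balanced and contains a cycle. The threshold is therefore $k-1$ for odd $k$-cycles, $k$ for even $k$-cycles, and $\lfloor t^2/4\rfloor$ for $t$-cliques. This closes a gap left open by Kortsarz, Langberg and Nutov.

## 1 Introduction

Fix a graph $H$ with $v$ vertices and $h\ge1$ edges. A *copy* of $H$ in a graph $G$ is a subgraph isomorphic to $H$, not necessarily induced. A *cover* is a set of edges that meets every copy. The $H$-Transversal problem asks for a cover of minimum weight, denoted $\mathrm{OPT}(G)$. It is a special case of vertex cover in $h$-uniform hypergraphs, so it has a standard $h$-approximation.

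For triangles, Krivelevich (1995) improved the ratio from 3 to 2. Kortsarz, Langberg and Nutov (2010) extended this to a $(k-1)$-approximation for $k$-cycles with $k$ odd. For even $k$, the ratio remained $k$. Their hardness result matches Vertex Cover, which gives only the factor 2, and they left the gap open already for $k=4$ and $k=5$. Guruswami and Lee (2017) raised the lower bound for covering short cycles by edges to roughly $k/2$, under the Unique Games Conjecture (UGC).

In this paper we determine the threshold for all cycles, all cliques, and many other graphs $H$. In each case it is the size $\mathrm{mc}(H)$ of a maximum cut of $H$.

### 1.1 Results for general patterns

The upper bound needs no assumption on $H$.

**Theorem 1.1.** *For every fixed $H$, weighted $H$-Transversal has a deterministic $\mathrm{mc}(H)$-approximation that solves one linear program.*

A graph $H$ is *strictly 2-balanced* if every proper subgraph $J$ with at least three vertices satisfies
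$$\frac{|E(J)|-1}{|V(J)|-2}<\frac{h-1}{v-2}.$$
Our main result is a matching lower bound for these graphs.

**Theorem 1.2.** *Assume the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Let $H$ be strictly 2-balanced and contain a cycle, and let $\epsilon>0$. Then no polynomial-time algorithm approximates $H$-Transversal within*

1. *$\mathrm{mc}(H)-\epsilon$ on unweighted simple graphs, if $H$ is not bipartite;*
2. *$\mathrm{mc}(H)-\epsilon=h-\epsilon$ on graphs with positive integer weights bounded by a constant depending on $H$ and $\epsilon$, if $H$ is bipartite;*
3. *$h-1-\epsilon$ on unweighted simple graphs, if $H$ is bipartite.*

### 1.2 Results for cycles and cliques

Cycles, cliques on at least three vertices, and the graphs $K_{s,t}$ with $s,t\ge2$ are strictly 2-balanced. The table compares their thresholds with the best earlier lower bounds that we are aware of.

| $H$ | Earlier lower bound | Threshold |
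|---|---|---|
| $C_k$, $k$ odd | 2, or about $k/2$ if larger | $k-1$ |
| $C_k$, $k$ even | 2, or about $k/2$ if larger | $k$ (weighted) |
| $K_t$ | linear in $t$ | $\lfloor t^2/4\rfloor$ |

For weighted $K_{s,t}$-Transversal the threshold is $st$. The algorithmic ratios in the table were known, and our contribution there is their optimality.

For bipartite $H$, our tight bound needs weights, or equivalently parallel edges. On unweighted simple graphs a gap of one remains.

**Open Question.** *Does part 2 of Theorem 1.2 hold for unweighted simple graphs?*

### 1.3 Connections to bad triangle transversals

Algorithm 1 builds on the work of Adriaens and Tatti (2026) on covering the triangles of a signed graph that have exactly one negative edge. They round a fractional cover with two oppositely correlated thresholds, one for each sign. Their method needs the signs as part of the input. We supply signs with a random cut, after which every copy of $H$ has at most $\mathrm{mc}(H)$ positive edges.

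This rounding has no slack on a fractional cover with value $1/\mathrm{mc}(H)$ on a maximum cut of each copy and zero elsewhere. The reduction from Vertex Cover by Adriaens and Tatti has this form: each negative edge lies in one bad triangle, and its purpose is to select a pair of positive edges. In our reduction, similar *closing edges* select the constraints of a hypergraph vertex cover instance.

## 2 Other Related Work

Correlated thresholds go back to Lovász (1975) and were developed by Aharoni, Holzman and Krivelevich (1996). Guruswami and Sandeep (2025) obtained the ratio $t^2/4$ for covering $t$-sets by pairs, which includes cliques. The ratio in Theorem 1.1 can also be reached by Krivelevich's iterated rounding, at the price of solving many linear programs.

Guruswami and Lee (2017) proved tight UGC-hardness for covering a 2-connected $H$ by *vertices*, using a random sparse construction. Adding an apex vertex to their instances gives the linear bound for cliques in the table. A recent preprint (OpenAI, 2026) proves NP-hardness of factor $2-\epsilon$ for Vertex Cover. We use the UGC only through hypergraph vertex cover, in Theorem 4.1.

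Our construction resembles the $H$-free process (Bohman and Keevash, 2010), except that new edges are made to complete prescribed copies. Lemma A.7 is a simple container lemma in the spirit of Balogh, Morris and Samotij (2015) and Saxton and Thomason (2015). Its subsampling proof borrows an idea of Conlon and Gowers (2016).

## 3 Approximation Algorithm

The proofs of the lemmas in this section and the next are in the Appendix.

### 3.1 Preliminaries

For edge weights $w$, the covering relaxation is
$$\min\sum_e w_ex_e\quad\text{s.t.}\quad \sum_{e\in E(J)}x_e\ge1\ \text{ for each copy }J\text{ of }H,\qquad x\ge0.\tag{LP$_H$}$$
It has polynomial size because $H$ is fixed. In this section $r=\mathrm{mc}(H)$, so $h/2\le r\le h$.

### 3.2 An algorithm based on LP$_H$

**Algorithm 1.** *Input:* a graph $G$ and a feasible solution $x$ of LP$_H$.

1. Split $V(G)$ uniformly at random into two sides. Call an edge positive if it crosses the cut, and negative otherwise.
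2. Draw $\theta^-$ uniformly from $(0,1/h]$, and set $\theta^+=(1-(h-r)\theta^-)/r$.
3. Return the positive edges with $x_e\ge\theta^+$ and the negative edges with $x_e\ge\theta^-$.

**Lemma 3.1.** *Algorithm 1 returns a cover, and it selects each edge $e$ with probability at most $rx_e$.*

**Remark 3.2.** Only $O(|E(G)|)$ values of $\theta^-$ need to be tried. For each of them, the cost is a constant plus the weight of the uncut edges with $\theta^-\le x_e<\theta^+$. A greedy cut leaves at most half the weight of those edges uncut, so it does at least as well as a random cut. Together with Lemma 3.1, this proves Theorem 1.1.

## 4 Hardness of Approximation

We reduce from a robust form of the hardness of hypergraph vertex cover (Khot and Regev, 2008; Bansal and Khot, 2010). The Appendix recalls the standard derivation of this form.

**Theorem 4.1.** *Assume the UGC. For every $r\ge2$ and $\epsilon>0$ there is $\delta>0$ with the following property. Given a set $U$ and an explicit distribution $\mu$ on $U^r$ with uniform marginals, it is NP-hard to distinguish between*

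*(i) some $C\subseteq U$ with $|C|\le(1/r+\epsilon)|U|$ contains an entry of every tuple in the support of $\mu$;*

*(ii) $\mu(B^r)\ge\delta$ for every $B\subseteq U$ with $|B|\ge\epsilon|U|$.*

From now on $H$ is strictly 2-balanced and contains a cycle. Put
$$\alpha=\frac{v-2}{h-1},\qquad \rho(J)=|V(J)|-\alpha|E(J)|.$$
Both a single edge and $H$ have $\rho=2-\alpha$. Since $H$ contains a cycle, $\alpha<1$. By strict balance we can fix $0<\gamma\le\min\{\alpha,(1-\alpha)/4\}$ such that
$$\rho(J)\ge2-\alpha+\gamma\quad\text{for all }J\subsetneq H\text{ with at least three vertices.}\tag{1}$$
In particular $H$ has minimum degree at least two, as deleting a vertex of smaller degree would decrease $\rho$.

### 4.1 Reduction

We choose a bipartite subgraph $F\subseteq H$ with $r$ edges, a *closing edge* $e_0\in E(H)$, a label set $U^+\supseteq U$ with $|U|=\kappa|U^+|$, and a number $M$ of levels. There are two variants.

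- **Variant I** proves parts 1 and 3. Here $r=\min\{\mathrm{mc}(H),h-1\}$, $e_0\notin E(F)$, $M=2$, and $\kappa$ is a small constant.
- **Variant II** proves part 2. Here $F=H$, $r=h$, $\kappa=1$, and $M$ is a large constant.

Orient the edges of $F$ from one side of its bipartition to the other, and orient the remaining edges of $H$ arbitrarily. Let $n=|U^+|$, and let $V$ be a set of $N=n^c$ vertices, where $c$ is a large constant with $c\alpha$ an integer.

**Slots and patterns.** A *slot* is a triple $(a,b,u)$ with distinct $a,b\in V$ and $u\in U^+$. Let $X$ be the set of slots, and let $X_U$ be those with a label in $U$. We write $\langle g\rangle$ for the average of a function $g$ over $X$.

A *random pattern* consists of a uniform injection $\varphi:V(H)\to V$ and independently chosen labels $(\lambda_f)_{f\in E(H)}$. The labels on $F$ are drawn jointly from $\mu$. The other labels are independent and uniform in $U^+$. The edge $f=(a,b)$ receives the slot $x_f=(\varphi(a),\varphi(b),\lambda_f)$. A *pattern* is a possible outcome. Define
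$$\Lambda(y;g)=\mathbb E\Big[y(x_{e_0})\prod_{f\ne e_0}g(x_f)\Big].$$

**Levels.** For a large constant integer $R$, put $p_j=R^jn^{-2}N^{-\alpha}$ and $m_j=p_j|X|$. For $S\subseteq X$, define
$$P_{j,S}(x)=p_j^{-(h-1)}\Pr[\,x_f\in S\text{ for all }f\ne e_0\mid x_{e_0}=x\,].$$
The slot $x_{e_0}$ is uniform on $X$ in both variants. Hence $\langle yP_{j,S}\rangle=\Lambda(y;\mathbf 1_S/p_j)$.

Start with $\nu_1\equiv1$. For $j=1,\dots,M$, form $T_j$ by including each slot $x$ independently with probability $\min\{1,p_j\nu_j(x)\}$. Then set
$$P_j=P_{j,T_j},\qquad \nu_{j+1}=\nu_jP_j.$$

**The graph.** An *element* is a pair $(j,x)$. It is *present* if $x\in T_j$. The simple graph $G$ on $V$ joins $a$ and $b$ whenever a present element has these two ends.

In Variant I all weights are one. In Variant II a level-$j$ element has weight $R^{M-j}$, and each edge of $G$ takes the weight of its lowest element. The construction takes randomized polynomial time.

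### 4.2 Intuition

The density $N^{-\alpha}$ is the point at which a random graph has as many copies of $H$ as edges. We stay slightly below it, so accidental copies are rare.

Intended copies are common, because a slot can enter level $j$ only if it completes a pattern in every lower level. Call a set of $h$ elements *planted* if their slots form a pattern whose closing slot has some level $j$ and whose other slots share a level $i<j$. In case (i), the labels in $C$ meet every planted copy.

In case (ii), keeping a constant fraction of one level rules out a constant fraction of the candidates for later levels. In Variant I the second level is too large to delete, so little of the labeled part of the first level can be kept. In Variant II the candidates run out after boundedly many such steps, so most levels must be deleted almost entirely.

### 4.3 Analyzing the gap

Fix $0<\epsilon<1/10$. The Appendix chooses $\kappa$, $M$, $R$ and $c$, in this order, depending only on $H$ and $\epsilon$. We may assume that $n$ is large, and *w.h.p.* means with probability $1-o(1)$ as $n\to\infty$. Let $W=\kappa m_1$ in Variant I and $W=Mm_M$ in Variant II.

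**Lemma 4.2.** *In case (i), w.h.p. $\mathrm{OPT}(G)\le(1/r+2\epsilon)W$.*

**Lemma 4.3.** *In case (ii), w.h.p. $\mathrm{OPT}(G)\ge(1-8\epsilon)W$.*

*Proof of Theorem 1.2.* The ratio of the two bounds tends to $r$ as $\epsilon\to0$. An approximation with any fixed ratio below $r$ would thus distinguish the cases of Theorem 4.1 in randomized polynomial time. ∎

**Remark 4.4.** For $H=C_k$, Lemma A.5 bounds the expected number of shorter cycles by $n^{O(1)}N=o(W)$. The same lower bounds therefore hold for covering all cycles of length at most $k$.

## 5 Conclusions

For strictly 2-balanced graphs with a cycle, the approximability of weighted $H$-Transversal is determined by the maximum cut of $H$. Besides the open question in Section 1.2, it would be interesting to derandomize the reduction and to decide whether the same threshold holds for every 2-connected $H$.

## A Proofs

### Proof of Lemma 3.1

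We have $\theta^-\le1/h\le\theta^+\le1/r$. A copy of $H$ has $s\le r$ positive edges. If none of its edges is selected, its total LP value is strictly less than
$$s\theta^++(h-s)\theta^-\le r\theta^++(h-r)\theta^-=1,$$
which contradicts feasibility.

Each sign has probability $1/2$. If $x_e<1/h$, the edge is selected with probability $hx_e/2\le rx_e$. If $x_e\ge1/r$, the bound is trivial. If $r<h$, then $\theta^+$ is uniform on $[1/h,1/r)$. On the closure of this interval, the selection probability is affine in $x_e$, with values $1/2\le r/h$ and $1$ at the ends. It is therefore at most $rx_e$ throughout. ∎

### Proof of Theorem 4.1

We use two published facts.

First, the UGC implies the following (Khot and Regev, 2008). For every $\zeta>0$ there is $L$ such that the next problem is NP-hard. The input is a bipartite graph on $\mathcal V\cup\mathcal W$, regular on the side $\mathcal W$, with a permutation constraint over $[L]$ on each edge. One must distinguish whether some labeling satisfies all constraints at a $1-\zeta$ fraction of $\mathcal W$, or no labeling satisfies more than a $\zeta$ fraction of the constraints.

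Second, let $\mathcal P$ be a distribution on $\Omega^r$ with equal marginals, whose support is connected under changes of one entry. By Mossel (2010), for every $\beta>0$ there are $\tau,d,\delta_0>0$, independent of $L$, with the following property. If $g:\Omega^L\to[0,1]$ has mean at least $\beta$ and all its degree-$d$ influences are at most $\tau$, then $\mathbb E\prod_jg(\omega^j)\ge\delta_0$ for $(\omega^1,\dots,\omega^r)\sim\mathcal P^{\otimes L}$.

Take $\Omega=(\mathbb Z_r\times[q])\cup\{*\}$, with $q\ge2/\epsilon$. To sample from $\mathcal P$, choose $i\in\mathbb Z_r$ uniformly. Independently for each $j$, the $j$-th entry is $*$ with probability $1/(rq+1)$, and otherwise it is uniform in $\{i+j\}\times[q]$. The marginals are uniform, and the support is connected through $(*,\dots,*)$.

Let $U=\mathcal W\times\Omega^L$. To sample from $\mu$, take the end $z\in\mathcal V$ of a uniform edge, independent neighbors $w_1,\dots,w_r$ of $z$, and strings from $\mathcal P^{\otimes L}$. Output the pairs $(w_j,\omega^j)$, after permuting the coordinates of $\omega^j$ by the constraint on $zw_j$.

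In the first case, let $C$ contain $(w,\omega)$ if $w$ has an unsatisfied constraint, or if the coordinate of $\omega$ indexed by the label of $w$ lies in $\{*\}\cup(\{0\}\times[q])$. This set meets every tuple. Its density is at most $1/r+\epsilon$ when $\zeta\le\epsilon/2$.

In the second case, let $B$ have density at least $\epsilon$. Let $g_z$ be the average, over the neighbors of $z$, of the permuted indicator functions of $B$. With probability at least $\epsilon/2$, the mean of $g_z$ is at least $\beta=\epsilon/2$.

Suppose that $g_z$ has a degree-$d$ influence above $\tau$. By convexity, a $\tau/2$ fraction of the neighbors of $z$ have degree-$d$ influence at least $\tau/2$ on the corresponding coordinate. Each neighbor has at most $2d/\tau$ such coordinates. If this happened with probability $\epsilon/4$ over $z$, some labeling would satisfy an $\epsilon\tau^2/(16d)$ fraction of the constraints. For small $\zeta$ this is impossible, so $\mu(B^r)\ge\epsilon\delta_0/4$. ∎

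### Conventions and preliminary estimates

The exponents in $n^{O(1)}$ depend only on $H$ and $M$, **never on $c$**. We choose $c$ last, so large that every term $n^{O(1)}N^{-\gamma/4}$ below is $o(1)$.

For $g:V^2\to\mathbb R$, let $\|g\|_\square=\max_{V_1,V_2\subseteq V}|\mathbb E\,g\mathbf 1_{V_1\times V_2}|$. Functions on slots are extended by zero on the diagonal. Call $\nu\ge0$ *regular* if $\nu\le n^{O(1)}$ and
$$\|\nu(\cdot,\cdot,u)-1\|_\square\le n^{O(1)}N^{-\gamma}\quad\text{for every label }u.$$

Consider an average over all maps of a fixed simple graph into $V$, where the edges carry nonnegative functions bounded by $n^{O(1)}$. Replacing a regular $\nu(\cdot,\cdot,u)$ by 1 on one edge changes this average by at most $n^{O(1)}N^{-\gamma}$. Indeed, once the other vertices are fixed, every other factor depends on at most one end of that edge. Restricting to injective maps causes an error of at most the same order. We call this the *replacement rule*. For regular $\nu$ and $0\le\psi\le\nu$, it gives
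$$\langle\nu\rangle=1+o(1),\qquad \Lambda(\psi;\nu)=\langle\psi\rangle\pm n^{O(1)}N^{-\gamma}.\tag{2}$$

**Lemma A.1.** *Fix a set $O$ of boundedly many vertices, a slot $x$ and a set $Z$ of slots with ends in $O$, an edge $f\in E(H)$, and $I\subseteq E(H)\setminus\{f\}$. Draw a pattern conditioned on $x_f=x$. Call it* fresh *if its other $v-2$ vertices avoid $O$. Let $s$ count the edges $g\in I$ with $x_g\in Z$. Then $s=0$ for a fresh pattern, and for every level $j$,*
$$\mathbb E\big[p_j^{-s}\,\mathbf 1(\text{not fresh})\big]\le n^{O(1)},\qquad \mathbb E\big[p_j^{-s}\,\mathbf 1(\text{not fresh},\ s<h-1)\big]\le n^{O(1)}N^{-\gamma}.$$

*Proof.* A specified set of $\ell\ge1$ other vertices lands in $O$ with probability $O(N^{-\ell})$. If these are all the other vertices in $O$, then together with $f$ and the $s$ counted edges they form a subgraph $J\subseteq H$ with $\rho(J)=\ell+2-\alpha(s+1)$. By (1), $\alpha s-\ell\le0$, and $\alpha s-\ell\le-\gamma$ unless $J=H$. Finally, $p_j^{-s}\le n^{2s}N^{\alpha s}$. ∎

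**Lemma A.2.** *Condition on the levels below $j$, and suppose that $\nu_j\le n^{O(1)}$.*

*(a) W.h.p. $\nu_{j+1}\le n^{O(1)}$.*

*(b) In Variant II, if $\nu_j$ is regular, then for each fixed $0\le\psi\le\nu_j$ and $z>0$,*
$$\Pr\big[\langle\psi P_j\rangle<\langle\psi\rangle-z-n^{O(1)}N^{-\gamma}\big]\le\exp\big(-z^2m_j/(4h^2)\big).$$

*(c) Under the assumptions of (b), w.h.p. $\nu_{j+1}$ is regular.*

*Proof.* (a) Expand $P_j(x)^q$ as an average over $q$ independent patterns through $x$, and expose them in turn. Each slot lies in $T_j$ with probability at most $p_jn^{O(1)}$. So Lemma A.1 gives $\mathbb E P_j(x)^q\le O_q(1)(n^{O(1)})^q$. Take $q=4c$. By Markov's inequality, $P_j(x)\le n\cdot n^{O(1)}$ except with probability $O(N^{-4})$. A union bound over $X$ finishes the proof.

(b) The variable $\langle\psi P_j\rangle$ is a nonnegative combination of indicators that given sets of slots lie in $T_j$. Its mean is $\Lambda(\psi;\nu_j)$. Let $\overline\Delta$ be the sum of the expected products of its terms, over ordered pairs of terms whose sets intersect. Janson's inequality (1990) bounds the probability of a downward deviation $z$ by $\exp(-z^2/(2\overline\Delta))$. Nonnegative coefficients are allowed, by repeating sets and rescaling.

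To estimate $\overline\Delta$, draw two independent patterns and fix positions $f,f'\ne e_0$. The event $x_f=x'_{f'}$ has probability $1/|X|$. Condition on it, and let $O$ be the vertex set of the first pattern.

If the second pattern is fresh, the contribution is at most $1/(p_j|X|)=1/m_j$ times the $\nu_j$-density of two copies of $H$ glued along an edge. That density is $1+o(1)$ by the replacement rule. If it is not fresh, Lemma A.1 with $I=E(H)\setminus\{f',e_0\}$ bounds the contribution by $n^{O(1)}N^{-\gamma}/m_j$. Thus $\overline\Delta\le2h^2/m_j$, and (2) gives the claim.

(c) Apply (b) with $z=N^{-\gamma}$ to $\nu_j\mathbf 1_Q$ and $\nu_j\mathbf 1_{X\setminus Q}$, for all $n4^N$ boxes $Q=V_1\times V_2\times\{u\}$. The union bound succeeds because $z^2m_j\ge N^{1+\gamma}$.

The variance of $\langle\nu_jP_j\rangle$ is at most $2h^2/m_j$, by the estimate of $\overline\Delta$. Chebyshev's inequality and (2) show that w.h.p. $\langle\nu_jP_j\rangle\le\langle\nu_j\rangle+n^{O(1)}N^{-\gamma}$. Combining this with the two lower bounds gives $\langle\nu_{j+1}\mathbf 1_Q\rangle=\langle\nu_j\mathbf 1_Q\rangle\pm n^{O(1)}N^{-\gamma}$ for every box. ∎

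Consequently, w.h.p. the minimum in the sampling rule is never active. In Variant II, w.h.p. all of $\nu_1,\dots,\nu_{M+1}$ are regular. By Chernoff's bound, w.h.p. $|T_j|=(1+o(1))m_j$ for $j=1$ in Variant I and for all $j$ in Variant II.

We also need the sparse weak regularity and counting lemmas of Conlon, Fox and Zhao (2015).

**Theorem A.3.** *(a) For every $\xi>0$ there is $\xi'>0$ such that the following holds. If $0\le g\le\nu$ on $V^2$ and $\|\nu-1\|_\square\le\xi'$, then some $\tilde g:V^2\to[0,1]$ satisfies $\|g-\tilde g\|_\square\le\xi$.*

*(b) For every $H$ and $\beta>0$ there is $\xi>0$ such that the following holds. Suppose that functions $(\nu_f)_{f\in E(H)}$ give every subgraph of the 2-blow-up of $H$ a density within $\xi$ of 1. If $0\le g_f\le\nu_f$, $0\le\tilde g_f\le1$ and $\|g_f-\tilde g_f\|_\square\le\xi$ for all $f$, then the $H$-densities of $(g_f)$ and $(\tilde g_f)$ differ by at most $\beta$.*

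### Proof of Lemma 4.2

We first show that copies of $H$ that are not planted are rare.

**Lemma A.4.** *Start with a copy of $H$. Repeatedly glue a new copy along an existing edge, using $v-2$ new vertices. Call all these copies* blocks. *Every copy of $H$ in the resulting graph is a block.*

*Proof.* We prove by induction both this statement and the inequality $\rho(J)\ge2-\alpha$ for every subgraph $J$ that has an edge. Both hold for a single block.

Let $B$ be the last block, glued along the edge $e$, and let $J$ be a subgraph. If all edges of $J$ lie in $B$, there is nothing to prove. Otherwise, let $J_0$ be the intersection of $J$ with the previous graph, and let $J_1=(J\cap B)\cup e$. Counting vertices and edges gives
$$\rho(J)=\rho(J_0)+\rho(J_1)-(2-\alpha).$$
Both $J_0$ and $J_1$ have an edge, so $\rho(J)\ge2-\alpha$.

If $J$ is a copy of $H$, equality holds, and (1) forces $J_1=e$ or $J_1=B$. In the first case $J$ lies in the previous graph, and induction applies. In the second case $J$ contains all $v$ vertices of $B$, since $H$ has minimum degree at least two. But $J$ also has an edge outside $B$, hence a vertex outside $B$, which is impossible. ∎

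For a set $Z$ of elements, let $\pi(Z)$ be the probability that all of them are present, and put $w(Z)=\prod_{(j,x)\in Z}p_j$.

**Lemma A.5.** *If $|Z|\le h$, then $\pi(Z)\le n^{O(1)}w(Z)$. If the $h$ elements of $Z$ form a copy of $H$ and $Z$ is not planted, then $\pi(Z)\le2w(Z)$.*

*Proof.* We maintain a current set, initially $Z$. Remove an element $(j,x)$ of highest level. For each $i<j$, draw a pattern conditioned on $x_{e_0}=x$, and add its other $h-1$ slots at level $i$. If $s$ of these elements are already in the current set, record a *gain* of $p_i^{-s}$. Repeat until the set is empty. The number of draws is bounded in terms of $H$ and $M$.

Given the lower levels and the other elements of level $j$, the element $(j,x)$ is present with probability at most $p_j\prod_{i<j}P_i(x)$. Expand each $P_i(x)$ by its definition. If $Z'$ is the set obtained from $Z$ by one removal and its draws, we get
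$$\frac{\pi(Z)}{w(Z)}\le\mathbb E\Big[(\text{product of the new gains})\cdot\frac{\pi(Z')}{w(Z')}\Big].$$
By iteration, $\pi(Z)/w(Z)$ is at most the expected product of all gains. Apply Lemma A.1 with $O$ equal to the set of all vertices seen so far. Each gain has conditional expectation at most $n^{O(1)}$, which proves the first bound.

Now let $Z$ be a copy of $H$ that is not planted. If all draws are fresh, the product of the gains is 1. Otherwise, consider the first draw that is not fresh. The elements seen before it form a graph as in Lemma A.4, with one element per edge.

If this draw had $s=h-1$, its elements and its closing element would form a block. That block is not $Z$, because $Z$ is not planted. It is not an earlier draw either, because a draw determines its closing element and its level $i$, and each such pair is used once. Hence $s<h-1$, and the second bound of Lemma A.1 applies. The expected product is thus at most $1+n^{O(1)}N^{-\gamma}\le2$. ∎

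At most $N^v(2nM)^h$ sets of elements form a copy of $H$. Since $N^{v-2}p_1^{h-1}=O(n^{-2(h-1)})$, the expected number of present copies that are not planted is
$$O(N^vn^hp_1^h)=O(m_1n^{-(h-1)}).$$
Similarly, the expected number of pairs of present elements with the same two ends is $n^{O(1)}N^2p_1^2=o(m_1)$. All weights are bounded by a constant. So w.h.p.

> **(∗)** the elements that lie in copies that are not planted, or share their ends with another element, have total weight $o(W)$.

Delete the edges that carry these elements. Also delete the edges that carry an element with a label in $C$, using level 1 only in Variant I and all levels in Variant II. Every planted copy contains such an element, so we obtain a cover.

By Chernoff's bound, and regularity in Variant II, the second group has weight at most $(1/r+\epsilon+o(1))W$. This proves Lemma 4.2. ∎

### Proof of Lemma 4.3

Assume case (ii), and put $\delta_1=\epsilon^h(\epsilon\delta)^{v^2}/2$. We first count patterns in dense sets of slots.

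**Lemma A.6.** *(a) If $g:X\to[0,1]$ has average at least $3\epsilon$ on $X_U$, then $\mathbb E\prod_{f\in E(F)}g(x_f)\ge\delta_1$.*

*(b) In Variant II, if $\nu$ is regular and $\langle\nu\mathbf 1_D\rangle\ge4\epsilon$, then $\Lambda(\nu\mathbf 1_D;\nu\mathbf 1_D)\ge\delta_1/2$.*

*Proof.* (a) At least a $2\epsilon$ fraction of $X_U$ has $g\ge\epsilon$. So for at least an $\epsilon$ fraction of the pairs $(a,b)$, the set $B_{ab}=\{u\in U:g(a,b,u)\ge\epsilon\}$ has density at least $\epsilon$.

For $\lambda\sim\mu$, let $Q_\lambda$ be the set of pairs with $\lambda\in B_{ab}^r$. By (ii), its density $q_\lambda$ in $V^2$ has expectation at least $\epsilon\delta-o(1)$. Two applications of Jensen's inequality show that a uniform map $V(H)\to V$ sends every pair from the first side of $F$ to the second into $Q_\lambda$ with probability at least $q_\lambda^{v^2}$. The product is then at least $\epsilon^h$. Average over $\lambda$ by Jensen's inequality, and discard the $O(1/N)$ fraction of maps that are not injective.

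(b) Take $\xi\le\epsilon/2$ from Theorem A.3(b) with $\beta=\delta_1/4$. For each label $u$, Theorem A.3(a) gives a $[0,1]$-valued function $\tilde g(\cdot,\cdot,u)$ within $\xi$ of $(\nu\mathbf 1_D)(\cdot,\cdot,u)$ in cut norm. Then $\langle\tilde g\rangle\ge3\epsilon$, so $\Lambda(\tilde g;\tilde g)\ge\delta_1$ by (a).

For each fixed tuple $\lambda$, the replacement rule verifies the density hypothesis of Theorem A.3(b). Apply that theorem and average over $\lambda$. ∎

Next we pass from sparse sets to dense ones.

**Lemma A.7.** *For every $\eta>0$ there is $\eta_0>0$, depending only on $\eta$ and $h$, with the following property. Condition on the levels below $j$, and suppose that $\nu_j$ is regular. For every function $0\le y\le\nu_j$ there is a family $\mathcal D(y)$ of $\exp(o(m_j))$ subsets of $X$, not depending on $T_j$, such that w.h.p. the following holds for all $y$ simultaneously.*

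*If $S\subseteq T_j$ and $\langle yP_{j,S}\rangle\le\eta_0$, then some $D\in\mathcal D(y)$ satisfies*
$$|S\setminus D|\le\eta m_j\qquad\text{and}\qquad\Lambda(y;\nu_j\mathbf 1_D)\le\eta.$$

*Proof.* We omit the subscript $j$. For $f\ne e_0$, $I\subseteq E(H)\setminus\{f,e_0\}$, and a slot $x$, draw two independent patterns conditioned on having $x$ in position $f$. Let $\Gamma_{f,I}(x)$ be $p^{-2|I|}$ times the probability that their slots in the positions $I$ all lie in $T$ and include a common slot. Put $\Gamma_{f,I}(x)=0$ if $x$ cannot occur in position $f$.

Since $|I|<h-1$, Lemma A.1 gives $\mathbb E\,\Gamma_{f,I}(x)\le n^{O(1)}N^{-\gamma}$. Hence w.h.p.
$$|T|\le2m\qquad\text{and}\qquad\langle\Gamma_{f,I}\rangle\le N^{-\gamma/2}\ \text{ for all }f,I.\tag{3}$$
The rest of the proof uses only (3).

Put $\sigma=\mathbf 1_S/p$ and $\eta_{i+1}=2\sqrt{\eta_i}$, and list the edges other than $e_0$ as $f_1,\dots,f_{h-1}$. We construct sets $D_1,\dots,D_{h-1}$ with the following invariant. The pattern average is at most $\eta_i$ when we place $y$ on $e_0$, the functions $\nu\mathbf 1_{D_1},\dots,\nu\mathbf 1_{D_i}$ on $f_1,\dots,f_i$, and $\sigma$ on the remaining edges. For $i=0$ this is the hypothesis.

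Suppose that the invariant holds for some $i<h-1$. The average is linear in the function on $f=f_{i+1}$, so we can write it as $\langle\sigma g\rangle$. Here $g(x)$ is $|X|\Pr[x_f=x]\le1/\kappa$ times the conditional expectation of the other factors, given $x_f=x$.

Keep each slot of $S$ independently with probability $1/n$, obtaining $S'$. Define $g'$ like $g$, with $n\mathbf 1_{S'}/p$ in place of $\sigma$ on $I=\{f_{i+2},\dots,f_{h-1}\}$. The slots of a pattern are distinct, so $\mathbb E g'(x)=g(x)$. Only patterns with a common slot in these positions are correlated, so $\operatorname{Var}g'(x)\le n^{O(1)}\Gamma_{f,I}(x)$. By (3), Cauchy–Schwarz and Markov's inequality, some choice of $S'$ satisfies
$$|S'|\le8m/n,\qquad\langle\sigma g'\rangle\le4\eta_i,\qquad\langle|g-g'|\rangle\le n^{O(1)}N^{-\gamma/4}.$$

Set $D_{i+1}=\{x:g'(x)\le\sqrt{\eta_i}\}$. Then $|S\setminus D_{i+1}|\le4\sqrt{\eta_i}\,m$, and
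$$\langle\nu\mathbf 1_{D_{i+1}}g\rangle\le\sqrt{\eta_i}\,\langle\nu\rangle+o(1)\le\eta_{i+1}.$$
This is the invariant for $i+1$. For small enough $\eta_0$, the set $D=\bigcap_iD_i$ has both required properties.

Finally, $D$ is determined by $y$, $\nu$, and the $h-1$ small sets $S'$. Let $\mathcal D(y)$ contain the outcome for every choice of $h-1$ subsets of $X$ of size at most $8m/n$. There are $\exp(O(m\log N/n))=\exp(o(m))$ such choices. ∎

In Variant I, choose $\kappa\le\delta_1/(4h)$ with $1/\kappa$ an integer. In both variants put $\eta=\min\{\epsilon\kappa,\delta_1/4\}$, and take $\eta_0$ from Lemma A.7.

Given a cover of $G$, let $S_j\subseteq T_j$ be the slots whose edge survives. Since no copy of $H$ survives,
$$x\in S_j\text{ and }i<j\quad\Longrightarrow\quad P_{i,S_i}(x)=0.\tag{4}$$
By (∗), whose proof did not use case (i), the deleted elements have the same weight as the cover up to $o(W)$. It suffices to show that their weight is at least $(1-7\epsilon-o(1))W$.

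**Variant I.** Take $R\ge16/\eta_0$. By Chernoff's bound and a union bound, w.h.p.
$$|T_1\cap D'|\le p_1|D'|+\epsilon\kappa m_1$$
whenever $D'=D$ or $D'=D\cap X_U$ for some $D\in\mathcal D(1)$.

For $S\subseteq T_1$, let $Q_S=\{x:P_{1,S}(x)>0\}$. If $\langle P_{1,S}\rangle>\eta_0$, then $\langle\nu_2\mathbf 1_{Q_S}\rangle>\eta_0$, because $\nu_2\ge P_{1,S}$. Given $T_1$, we then have $|T_2\cap Q_S|\ge\eta_0m_2/2>m_1$, except with probability $e^{-\eta_0m_2/8}\le e^{-2m_1}$. There are at most $2^{2m_1}$ sets $S$, so w.h.p. this holds for all such $S$.

Suppose that at most $(1-7\epsilon)\kappa m_1$ elements are deleted. By (4), all of $T_2\cap Q_{S_1}$ is deleted, so $\langle P_{1,S_1}\rangle\le\eta_0$. Take $D\in\mathcal D(1)$ from Lemma A.7.

W.h.p. $|T_1\cap X_U|=(1+o(1))\kappa m_1$. Hence $|S_1\cap X_U|\ge6\epsilon\kappa m_1$ and $|S_1|\ge(1-\kappa)m_1$. It follows that $D$ has density at least $4\epsilon$ in $X_U$ and at least $1-2\kappa$ in $X$. Each position outside $F$ has a uniform slot in $X$. Lemma A.6(a) and a union bound over these positions give
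$$\Lambda(1;\mathbf 1_D)\ge\delta_1-2h\kappa\ge\delta_1/2>\eta.$$
This contradicts Lemma A.7.

**Variant II.** Take $M=\lceil3/(\epsilon\eta_0)\rceil$. Define the set of slots that are still allowed at level $j$ by
$$Y_j=\{x:P_{i,S_i}(x)=0\text{ for all }i<j\}.$$
Then $S_j\subseteq Y_j$ by (4). Given the lower levels, $Y_j$ has at most $2^{\sum_{i<j}2m_i}\le2^{4m_j/R}$ possible values.

Choose $R$ large in terms of $M$, $h$ and $\epsilon$. Then Lemma A.2(b), Chernoff's bound, and a union bound show that w.h.p., for every $j$ and every possible $Y_j$,
$$\langle\nu_j\mathbf 1_{X\setminus Y_j}P_j\rangle\ge\langle\nu_j\mathbf 1_{X\setminus Y_j}\rangle-1/M-o(1),\tag{5}$$
$$|T_j\cap D\cap Y_j|\le\big(\langle\nu_j\mathbf 1_{D\cap Y_j}\rangle+\epsilon\big)m_j\quad\text{for all }D\in\mathcal D(\nu_j\mathbf 1_{Y_j}).\tag{6}$$

Call level $j$ *heavy* if $|S_j|\ge6\epsilon m_j$. We claim that every heavy level satisfies
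$$\langle\nu_j\mathbf 1_{Y_j}P_{j,S_j}\rangle>\eta_0.\tag{7}$$
Otherwise, take $D$ from Lemma A.7 with $y=\nu_j\mathbf 1_{Y_j}$, and put $D'=D\cap Y_j$. Then $|T_j\cap D'|\ge5\epsilon m_j$, so (6) gives $\langle\nu_j\mathbf 1_{D'}\rangle\ge4\epsilon$. By Lemma A.6(b),
$$\Lambda(y;\nu_j\mathbf 1_D)\ge\Lambda(\nu_j\mathbf 1_{D'};\nu_j\mathbf 1_{D'})\ge\delta_1/2>\eta,$$
a contradiction.

Now let $k_j=\langle\nu_j\mathbf 1_{X\setminus Y_j}\rangle$ be the mass of the excluded slots. We have $k_1=0$ and $k_{M+1}\le1+o(1)$. Since $P_j\ge P_{j,S_j}$, the inequality
$$\nu_{j+1}\mathbf 1_{X\setminus Y_{j+1}}\ \ge\ \nu_j\mathbf 1_{X\setminus Y_j}P_j+\nu_j\mathbf 1_{Y_j}P_{j,S_j}$$
holds pointwise. By (5) and (7),
$$k_{j+1}\ge k_j-1/M-o(1)+\eta_0\cdot\mathbf 1(\text{level }j\text{ is heavy}).$$
Summing over $j$ shows that at most $3/\eta_0\le\epsilon M$ levels are heavy.

Each level has total weight $(1+o(1))m_M$. The heavy levels therefore retain weight at most $(\epsilon+o(1))W$, and the other levels retain at most $6\epsilon W$. The deleted weight is at least $(1-7\epsilon-o(1))W$, which proves Lemma 4.3. ∎
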